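\documentclass{amsart}
\usepackage{amssymb}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\GG{\mathcal{G}}
\def\PP{\mathcal{P}}
\def\del{\partial}
\def\ind{\mathrm{ind}}
\def\id{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Products in Floer homology of surface diffeomorphisms]{The pair-of-pants product on the symplectic Floer homology of surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The symplectic Floer homology groups of the mapping classes of a closed surface of genus at least two carry products $HF_*(h_1)\otimes HF_*(h_2)\to HF_*(h_1h_2)$. We compute these products, with $\ZZ/2$ coefficients, for every pair of mapping classes. The answer is expressed through the action on the circle at infinity. As an application we determine the ring $\bigoplus_{n\in\ZZ}HF_*(h^n)$ for $h$ pseudo-Anosov.
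\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Throughout, $\Sigma$ is a closed oriented surface of genus at least two, with a hyperbolic metric and its area form $\omega$. Coefficients are in $\ZZ/2$. To a mapping class $h$, Seidel \cite{s1} attaches the $\ZZ/2$-graded group $HF_*(h)$, the fixed point Floer homology of a monotone representative. Holomorphic sections over a pair of pants give products
$$HF_*(h_1)\otimes HF_*(h_2)\longrightarrow HF_*(h_1h_2).$$
See \S\ref{review} for conventions.

Cotton-Clay \cite{cc} computed $HF_*(h)$ for every $h$, together with the product when $h_1$ is the identity, which is the $H_*(\Sigma)$-module structure. He left the other products open, and asked in particular for the ring $\bigoplus_n HF_*(h^n)$. To our knowledge, the only further cases computed since are for powers of a Dehn twist or of a product of disjoint twists, by Yao and Zhao \cite{yz} and by Jeffs, Yao and Zhao \cite{jyz}. Yao and Zhao list twists along different curves, and maps of finite type, as open problems.

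In this paper we compute the product for all $h_1$ and $h_2$. The answer uses Nielsen's action on the circle at infinity.

Write $\Sigma=\HH/\Gamma$, with $\HH$ the Poincar\'e disk, and identify its boundary with $\RR/\ZZ$, oriented counterclockwise. A lift to $\HH$ of an orientation-preserving diffeomorphism of $\Sigma$ extends to the boundary, and this extension lifts to $\RR$. Let $\GG$ be the group of all homeomorphisms of $\RR$ obtained in this way. An element $K\in\GG$ determines the mapping class it came from, and we say that $K$ \emph{lies over} that class. The translation $T(t)=t+1$ is central in $\GG$. The group $\Gamma$ acts on $\GG$ by conjugation; we write $K^\gamma=\gamma K\gamma^{-1}$ and let $Z_K\subset\Gamma$ be the stabilizer of $K$. Inequalities between elements of $\GG$ are meant pointwise.

\begin{defn}
Let $\PP=\{K\in\GG : 1\le K\le T\}$.
\end{defn}

\begin{defn}
Suppose that $K\in\GG$ has a fixed point. Let $Y_K$ be the compact surface obtained by removing the limit set of $Z_K$ from the closed disk and dividing by $Z_K$. Let $A_K$ and $B_K$ be the parts of $\del Y_K$ where $K(t)>t$ and where $K(t)<t$, and put
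$$O_K=H_1(Y_K,A_K).$$
Let $\ell$ be an \emph{axis}, that is, the axis of a nontrivial element of $\Gamma$. The pair $(K,\ell)$ is \emph{admissible} if $K(t)\ge t$ at both ends of $\ell$. In that case $\ell$ projects to a closed curve in $Y_K$ or to an arc with ends in $A_K$. We write $[K,\ell]\in O_K$ for its class and $Z_{K,\ell}\subset\Gamma$ for the stabilizer of the pair.
\end{defn}

The classes $[K,\ell]$ span $O_K$ (see \S\ref{circle}). We identify $O_K$ with $O_{K^\gamma}$ by means of $\gamma$. Our first result restates the groups of \cite{cc} in a form suited to products.

\begin{thm}\label{groups}
Let $h$ be any mapping class.
\begin{enumerate}
\item $HF_{\rm even}(h)$ has a basis $\{e_K\}$ indexed by the $\Gamma$-orbits of elements $K\in\PP$ lying over $h$.
\item $HF_{\rm odd}(h)\cong\bigoplus_K O_K$, summed over the $\Gamma$-orbits of elements $K\in\GG$ which lie over $h$ and have a fixed point.
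\item Under the duality between $HF_*(h)$ and $HF_*(h^{-1})$, the basis dual to $\{e_K\}$ is $\{e_{TK^{-1}}\}$, and $O_K$ is paired with $O_{K^{-1}}$ by the intersection number in $Y_K$.
\end{enumerate}
\end{thm}

Set $e_K=0$ if $K\notin\PP$, and set $[K,\ell]=0$ if $K$ has no fixed point. The following is the main theorem.

\begin{thm}\label{main}
For arbitrary mapping classes, the pair-of-pants product is given as follows.
\begin{enumerate}
\item For $F,G\in\PP$,
$$e_F\cdot e_G=\sum_{\gamma\in Z_F\backslash\Gamma/Z_G}e_{FG^\gamma}.$$
\item For $F\in\PP$ and $(G,\ell)$ admissible,
$$e_F\cdot[G,\ell]=\sum_{\gamma\in Z_{G,\ell}\backslash\Gamma/Z_F}[F^\gamma G,\ell],\qquad
[G,\ell]\cdot e_F=\sum_{\gamma\in Z_{G,\ell}\backslash\Gamma/Z_F}[GF^\gamma,\ell].$$
\item For $(G,\ell)$ and $(H,m)$ admissible,
$$[G,\ell]\cdot[H,m]=\sum_{\substack{\gamma\in Z_{G,\ell}\backslash\Gamma/Z_{H,m}\\ \gamma m\ \text{crosses}\ \ell}}e_{TGH^\gamma}.$$
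\end{enumerate}
Each sum has only finitely many nonzero terms.
\end{thm}

\begin{remark}
Over the identity class, $e_1$ is the unit, $e_T$ is the point class and $O_1=H_1(\Sigma)$. The $H_*(\Sigma)$-module structure computed in \cite{cc} is the case of Theorem \ref{main} in which one factor is among these.
\end{remark}

Now let $h$ be pseudo-Anosov, with singular representative $\phi$. For $i\neq0$ and $x$ a fixed point of $\phi^i$ with $p$ prongs, let $\theta_i(x)\in\{0,\frac1p,\dots,\frac{p-1}p\}$ be the fraction of a turn by which $\phi^i$ rotates the prongs counterclockwise. Regular points have $p=2$. The basis of $HF_{\rm even}(h^i)$ has one element $e_{x,i}$ for each $x$ with $\theta_i(x)\ne0$.

\begin{cor}\label{pa}
Let $h$ be pseudo-Anosov and let $a\in HF_*(h^i)$ and $b\in HF_*(h^j)$ be homogeneous, with $i,j\neq0$. If $i+j=0$, then $a\cdot b=\langle a,b\rangle e_T$, where $\langle\ ,\ \rangle$ is the duality pairing. If $i+j\neq 0$, then $a\cdot b=0$ unless both classes are even, and
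$$e_{x,i}\cdot e_{y,j}=\begin{cases}e_{x,i+j}&\text{if $x=y$ and $\theta_i(x)+\theta_j(x)<1$,}\\0&\text{otherwise.}\end{cases}$$
\end{cor}

Together with the module structure, this determines $\bigoplus_{n\in\ZZ}HF_*(h^n)$. For instance, if no singularity has more than $p$ prongs, then every product of $p$ elements of $\bigoplus_{n>0}HF_*(h^n)$ vanishes.

\subsection{Relationship with earlier work}

The computations in \cite{yz,jyz} confine holomorphic curves to the twist region or its complement and then enumerate them. That program continues in higher dimensions in \cite{jyz2}. Cotton-Clay \cite{cc2} announced counts of pairs of pants in the symplectizations of certain pseudo-Anosov mapping tori. Those counts concern the symplectic field theory and periodic Floer homology of a single mapping torus.

We take the dimensions of the Nielsen summands of $HF_*(h)$ from \cite{cc}, which builds on Gautschi \cite{g} and on Jiang and Guo \cite{jg}. We take the dynamics at infinity from Nielsen \cite{n}. Two further ideas are borrowed.

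First, we count zeros of the difference of two solutions, as in the automatic transversality theory of \cite{hls,hwz,w}. Prescribing a solution and controlling the others by linking numbers appears, for Hamiltonian maps, in work of Connery-Grigg \cite{cg}.

Second, we construct odd classes by a twisted open-closed map and pair them by degenerating an annulus. This is a form of the Cardy relation; see Abouzaid \cite{a}, and Seidel \cite{s3} for twisted open-closed maps. Standard transversality and gluing theorems are used as in \cite{s2}.

\subsection{Organization of the paper}

In \S\ref{floer} we lift the theory to $\HH$ and prove a lemma which produces exactly one solution of certain index zero problems.

In \S\ref{nielsen} we compare the standard forms of \cite{cc} with the dynamics at infinity, and construct the classes $e_K$.

In \S\ref{lines} we construct the odd classes, count annuli, and prove Theorem \ref{groups}.

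In \S\ref{products} we prove Theorem \ref{main}. In \S\ref{examples} we work out the pseudo-Anosov and finite order cases.

\subsection{Directions for further research}

We do not treat surfaces with boundary, which \cite{cc} does, or coefficients other than $\ZZ/2$, which \cite{jyz} does for Dehn twists. Both extensions seem natural, as does the computation of higher products.

\section{Floer homology in the universal cover}\label{floer}

\subsection{Review of the product}\label{review}

As in \cite[\S2.1]{cc}, a flow line for $\phi$ satisfies $u(s,t)=\phi(u(s,t+1))$ and has its input at $s=+\infty$. In the coordinate $z=e^{-2\pi(s+it)}$ the input is at $z=0$, and continuing $u$ counterclockwise around it replaces $u$ by $\phi\circ u$. We say that this puncture has \emph{monodromy} $\phi$. The complexes of $\phi$ and $\phi^{-1}$ are dual, which gives the perfect pairing $\langle\ ,\ \rangle$. We use it to treat every puncture as an input.

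Given $h_1$ and $h_2$, choose area-preserving representatives $\phi_1,\phi_2$ and put $\phi_3=(\phi_1\phi_2)^{-1}$. Let $X\to P$ be the flat $\Sigma$-bundle over the thrice-punctured sphere with these monodromies. We require $X$ to be \emph{monotone}: the closed two-form induced by $\omega$ is cohomologous to a multiple of the first Chern class of the vertical tangent bundle. This can be arranged. For the multiple dictated by the fiber, the difference of the two classes lies in $H^1(P;H^1(\Sigma;\RR))$. It is removed by composing $\phi_1$ and $\phi_2$ with symplectic isotopies of suitable flux.

Each $\phi_i$ is then monotone. After a Hamiltonian perturbation, $X$ has finitely many holomorphic sections of index zero. Counting them gives a cyclically symmetric trilinear form $\langle a,b,c\rangle$, and the product is defined by $\langle a\cdot b,c\rangle=\langle a,b,c\rangle$. The isomorphism of Theorem \ref{groups} will be constructed for every monotone map, and Theorem \ref{main} will be proved for every monotone $X$.

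\subsection{Lifts and index}

Let $f$ be a lift of $\phi$ to $\HH$, and let $K\in\GG$ cover its boundary map. We call $K$ a lift of $f$. The group $Z_K$ is the centralizer of $f$ in $\Gamma$. The $Z_K$-orbits of fixed points of $f$ form one Nielsen class of $\phi$, and Nielsen classes correspond to $\Gamma$-orbits in $\GG/\langle T\rangle$.

The element $K$ determines a homotopy class of isotopies of the closed disk from the identity to $f$. For distinct points $x,y$ of the closed disk, let $\rho_K(x,y)\in\RR$ be the number of counterclockwise turns made by the Euclidean vector $y-x$ during such an isotopy. It is continuous in $(x,y)$. It is an integer if $f$ fixes $x$ and $y$, and it is zero if $x$ and $y$ are boundary points fixed by $K$.

Letting $y$ tend to a nondegenerate fixed point $x$, we get a homotopy class of paths from the identity to $df_x$. Define
$$\deg_K(x)=1-\mu,$$
where $\mu$ is the Conley-Zehnder index of this path. Thus $\deg_K(x)=0$ when every tangent vector turns by an amount strictly between $0$ and $1$. The parity of $\deg_K$ is the usual $\ZZ/2$-grading, the differential raises $\deg_K$ by one, and
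$$\deg_{TK}=\deg_K-2,\qquad \deg_{K^{-1}}=2-\deg_K.$$

A section of $X$ lifts to a section of a flat $\HH$-bundle whose monodromies satisfy $f_1f_2f_3=\id$. Homotopy classes of sections correspond to $\Gamma$-orbits of such triples. Suppose that lifts $K_i$ of the $f_i$ satisfy $K_1K_2K_3=T^n$. The relative Chern number in the trivializations given by the $K_i$ is then $-n$, so a section with limits $x_i$ has
\begin{equation}\label{index}
\ind=2-2n-\sum_i\deg_{K_i}(x_i).
\end{equation}

\begin{lemma}\label{torus}
Let $\phi$ be monotone and $1\ne\gamma\in Z_K$. The torus in the mapping torus of $\phi$ determined by $f$ and $\gamma$ has zero area.
\end{lemma}

\begin{proof}
The torus lifts to the mapping torus of $f$ on the annulus $\HH/\langle\gamma\rangle$. There $f$ is isotopic to the identity, so the vertical tangent bundle is trivial. Now apply monotonicity.
\end{proof}

\subsection{Compactness and invariance}\label{compact}

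A \emph{line} is a component of the set of points at some fixed distance $r\geq0$ from an axis. A \emph{configuration} is a finite list of lifts $f_i$ and lines $\ell_j$. Let $Z\subset\Gamma$ be its stabilizer.

\begin{lemma}\label{proper}
For each $C$, the set of $y\in\HH$ with $d(y,f_iy)\le C$ and $d(y,\ell_j)\le C$ for all $i,j$ is compact modulo $Z$.
\end{lemma}

\begin{proof}
Write $y=\gamma y_0$, with $y_0$ in a compact fundamental domain. There are only finitely many possibilities for $\gamma^{-1}f_i\gamma$ and $\gamma^{-1}\ell_j$. So $\gamma$ lies in one of finitely many cosets $Z\gamma_0$.
\end{proof}

Besides the pair of pants, we use disks and annuli with interior and boundary punctures. Over such a domain we take a flat $\HH$-bundle, with boundary conditions given by lines. The monodromies and lines, seen in the fiber over a base point, form a configuration. The monodromies at interior punctures are always lifts of monotone maps. We allow the following data.
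\begin{itemize}
\item The Hamiltonian perturbation and the fiberwise almost complex structure are $Z$-invariant and uniformly bounded with all their derivatives. The almost complex structure is uniformly tame.
\item The boundary conditions may be moved by bounded $Z$-invariant Hamiltonian isotopies. They are parallel for the perturbed connection.
\item On an interior end with lift $K$, the data are translation invariant, nondegenerate and $Z_K$-invariant. They are pulled back from $\Sigma$ outside a set which is compact modulo $Z_K$. We absorb the Hamiltonian term into the monodromy $f$.
\item On a boundary end there is no Hamiltonian term. The two boundary curves have four distinct ideal endpoints and meet transversally in a single point.
\end{itemize}

\begin{lemma}\label{confine}
Solutions have uniformly bounded energy and gradient. Their restrictions to a fundamental domain take values in a fixed set which is compact modulo $Z$. The same holds in one-parameter families, including those which stretch a neck.
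\end{lemma}

\begin{proof}
The sections with given limits form a connected space, so the topological energy depends only on the limits. By Lemma \ref{torus}, it is unchanged when the limit at an interior end is moved by $Z_K$. By Lemma \ref{proper}, each such end has finitely many $Z_K$-orbits of fixed points. The curvature term is bounded, so the energy is bounded by some $E$.

The fiber and the boundary curves have bounded geometry, and there are no nonconstant holomorphic spheres or disks. Rescaling and the monotonicity lemma \cite{sik} therefore bound the gradient.

Next consider an end or a neck. By Lemma \ref{proper} and nondegeneracy, there is an $\epsilon>0$ such that every slice with $\int|\del_su|^2dt<\epsilon$ lies in a small neighborhood of a generator. These neighborhoods are uniformly separated. The remaining values of $s$ have measure at most $E/\epsilon$, and $u$ has bounded speed. Hence $u$ visits boundedly many of the neighborhoods and travels a bounded distance between them.

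So the image of a fundamental domain has bounded diameter. Its points are then moved a bounded distance by each monodromy, and lie at bounded distance from each line. Lemma \ref{proper} finishes the proof.
\end{proof}

Since $Z$ acts freely on $\HH$, we may work in the quotient by $Z$. By Lemma \ref{confine}, the usual transversality, compactness and gluing theorems apply there.

In particular, the $Z_K$-invariant formal sums of fixed points of $f$ form a finite-dimensional complex graded by $\deg_K$. Its homology $\bigoplus_dHF^d(K)$ is independent of the data, by continuation. For data pulled back from $\Sigma$, it is the Nielsen summand of $HF_*(\phi)$ belonging to $K$.

The \emph{contribution} of a configuration is the number of $Z$-orbits of index zero solutions, weighted by the input cycles. It depends only on the homology classes of the inputs, and is unchanged by deformations of the data and of the domain. Lifting sections shows that $\langle a,b,c\rangle$ is the sum of the contributions of the $\Gamma$-orbits of triples $(f_1,f_2,f_3)$. Only finitely many are nonzero, because $X$ has finitely many index zero sections.

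This decomposition is compatible with gluing. Indeed, $\Gamma$ acts freely on pairs $(f,x)$ with $f(x)=x$. So solutions whose limits match in $\Sigma$ correspond to $\Gamma$-orbits of lifted solutions whose limits match in $\HH$.

\subsection{A uniqueness lemma}

\begin{lemma}\label{unique}
Let the domain be a punctured sphere or a punctured disk. At each interior puncture, suppose given a lift $K$ of the monodromy and a nonempty set of fixed points with $\deg_K=0$, such that $\rho_K(x,y)=0$ for any two distinct points of the set. Suppose that sections with limits in these sets have index zero. Then there are regular data, equal to the given data on the ends, for which exactly one solution has its limits in these sets.
\end{lemma}

\begin{proof}
\emph{Step 1: For any data there is at most one solution, and it is regular.} Let $u_0$ and $u_1$ be distinct solutions. Choose a smooth trivialization of the bundle with fiber $\RR^2$, translation invariant on the ends, in which the boundary curves are straight lines. This is possible because a properly embedded line in the plane is standard, as is a pair of lines crossing once. The difference $w=u_1-u_0$ solves a real linear Cauchy-Riemann equation with a linear totally real boundary condition. By the similarity principle its zeros are isolated and count positively.

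At each puncture, choose a most slowly decaying eigenfunction of the asymptotic operator of $u_0$. It is nowhere zero, so it trivializes the vertical bundle along $u_0$ over that end. Let $\nu$ be the Maslov number relative to these trivializations, which is twice the Chern number if there is no boundary. All interior limits have odd Conley-Zehnder index, so the index formula reads
$$\ind(u_0)=\chi+\nu,$$
where $\chi=2$ for the sphere and $\chi=1$ for the disk (see \cite[\S2]{w} and \cite[\S11]{s2}). Hence $\nu<0$.

Measure winding numbers counterclockwise around each puncture, relative to the chosen eigenfunction. At an end where $u_0$ and $u_1$ have the same limit, $w$ is asymptotic to a decaying eigenfunction. Its winding is therefore nonnegative \cite{hwz,rs}.

The limits can differ only at an interior end. There the chosen eigenfunction has winding zero in the trivialization given by $K$, since the degree is zero; the model solution is $z^\theta$ with $0<\theta<1$. If the limits are $x_0\ne x_1$, then $w$ converges to a nowhere zero loop with winding $-\rho_K(x_0,x_1)=0$.

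The argument principle now gives
$$0\le 2\,\#\{\text{interior zeros of }w\}+\#\{\text{boundary zeros of }w\}\le\nu<0,$$
a contradiction. The same count shows that the linearized operator at $u_0$ is injective. It has index zero, so it is onto.

\emph{Step 2: There are data with a solution.} The fibers and the boundary curves are contractible. So there is a smooth section $u_0$ which satisfies the boundary conditions and equals allowed limits far out on the ends. Add a Hamiltonian one-form whose vector field along $u_0$ is the covariant derivative of $u_0$. It can be taken compactly supported in the quotient of the bundle by $Z$. Along the boundary, the tangential derivative of $u_0$ is tangent to the boundary curve. So we can choose the tangential component of the one-form to vanish on that curve, and the boundary condition stays parallel.

Now $u_0$ is horizontal, and hence a solution. It is regular by Step 1, so it survives a small generic perturbation making all the data regular. By Step 1 there is no other solution.
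\end{proof}

\section{Nielsen classes and the circle at infinity}\label{nielsen}

\subsection{Fixed points at infinity}\label{circle}

Suppose that $K$ has a fixed point. Two axes with a common endpoint coincide. Hence, if $K$ fixes one end of an axis $\ell$, then it fixes both and commutes with the stabilizer of $\ell$. Conversely, $K$ fixes the ends of the axis of every nontrivial element of $Z_K$. We also use the following classical result.

\begin{thm}[Nielsen \cite{n}; see also \cite{ht}]\label{nthm}
If $K\in\GG$ has a fixed point, then $Z_K$ is finitely generated. The fixed points of $K$ on the circle which are not in the limit set of $Z_K$ form finitely many $Z_K$-orbits, and each of them is attracting or repelling.
\end{thm}

Thus $Y_K$ is compact, and $\del Y_K$ is the union of $A_K$, $B_K$ and finitely many points, each of which separates $A_K$ from $B_K$. Since $A_{K^{-1}}=B_K$, Lefschetz duality shows that the intersection pairing
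$$O_K\otimes O_{K^{-1}}\to\ZZ/2$$
is perfect. The intersection number of $[K,\ell]$ and $[K^{-1},m]$ is the number of $Z_K$-orbits of crossing pairs consisting of a $Z_K$-translate of $\ell$ and one of $m$.

The classes $[K,\ell]$ span $O_K$. Indeed, every essential closed curve in $Y_K$ is homotopic to a geodesic. For arcs, note that $A_K$ is open and that the endpoint pairs of axes are dense among all pairs of points of the circle.

\subsection{Standard form maps}

Let $\phi_0$ be a representative of $h$ in the standard form of \cite[\S3.2, \S4.2]{cc}. It is assembled from periodic pieces, pseudo-Anosov pieces and twist annuli, with parallel twists in the same direction. It is then perturbed to be smooth, area-preserving and nondegenerate. We need the following form of the computation in \cite{cc}.

\begin{thm}[{\cite[\S4.3, Proposition 4.4, Theorems 3.6 and 4.16]{cc}, \cite{g}}]\label{ccthm}
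The Nielsen summands of $HF_*(h)$ are those of $HF_*(\phi_0)$. Before the perturbation, each nonempty Nielsen class of $\phi_0$ is connected and is of one of two kinds.
\begin{enumerate}
\item[(a)] It is a point at which $\phi_0$ is a nontrivial rotation of a periodic piece, flips an annulus, or permutes the prongs of a pseudo-Anosov piece nontrivially. The perturbed class is a single even point.
\item[(b)] It is a point, circle or subsurface $S$, from which $q\ge0$ unrotated stable prongs issue into pseudo-Anosov pieces. If $q>0$, the summand is odd and has dimension $q-\chi(S)$. If $q=0$, then $S$ is a subsurface and each component of $\del S$ meets a twist annulus. The perturbation on $S$ is then the flow of a small Morse function which moves each component of $\del S$ in the direction of the adjacent twist. The summand is $H_*(S,\del_-S)$, where $\del_-S$ consists of the components with one of the two directions.
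\end{enumerate}
\end{thm}

The map $\phi_0$ need not be monotone. The next lemma lets us use it in one Nielsen class at a time. After conjugating $\phi_0$, we may assume that it preserves $\omega$.

\begin{lemma}\label{model}
Let $\phi$ be monotone in the class $h$, and let $f$ and $f_0$ be the lifts of $\phi$ and $\phi_0$ belonging to $K$. There is a $Z_K$-invariant Hamiltonian perturbation $f'$ of $f$, compactly supported modulo $Z_K$, with the same fixed points as $f_0$. The degrees of these points, and the values of $\rho_K$ on pairs of them, are the same for $f'$ and $f_0$.
\end{lemma}

\begin{proof}
Write $f=\psi_1f_0$, where $\psi_t$ is the lift of a symplectic isotopy of $\Sigma$ starting at the identity. We may assume that the closed one-forms generating $\psi_t$ all represent multiples of its total flux. Up to sign, the flux on $\gamma\in Z_K$ is the difference of the areas of the corresponding tori for $\phi$ and $\phi_0$. These areas vanish by Lemma \ref{torus} and by \cite[Lemma 4.10]{cc}. So $\psi_t$ is generated by functions $k_t$ on $\HH/Z_K$. They have bounded gradient, and hence at most linear growth.

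Multiply $k_t$ by a cutoff function which is $1$ on the ball of radius $R$, vanishes outside the ball of radius $2R$, and has gradient at most $2/R$. The resulting isotopy $\psi^R_t$ has speed bounded independently of $R$. Put $f'=(\psi_1^R)^{-1}f$.

The isotopy $(\psi_t^R)^{-1}\psi_tf_0$ from $f_0$ to $f'$ moves points by at most a constant $C$ independent of $R$. So all fixed points of $f'$ lie in the set where $d(y,f_0y)\le C$. This set is compact modulo $Z_K$ by Lemma \ref{proper}. For large $R$ the isotopy is stationary near it, and it is always stationary at infinity. The assertions follow.
\end{proof}

\subsection{The even classes}

Call $K$ \emph{occupied} if the corresponding lift $f_0$ of $\phi_0$ has a fixed point in $\HH$. If $K$ is not occupied, its Nielsen summand is zero.

\begin{prop}\label{even}
Let $K\in\GG$.
\begin{enumerate}
\item If no $T^nK$ has a fixed point, then the summand of $K$ has no odd part. If $K$ has a fixed point, then the odd part has dimension at most $\dim O_K$.
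\item If $K\notin\PP$, then $HF^0(K)=0$.
\item If $K\in\PP$ is occupied, then $HF^0(K)$ is one-dimensional. For suitable data, the fixed points of degree zero form a single $Z_K$-orbit, whose sum represents the generator. If moreover $K<T$, then $\rho_K(x,y)=0$ for any two distinct points of this orbit.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $K$ is occupied, and we use the data of Lemma \ref{model}. We go through the cases of Theorem \ref{ccthm}.

\emph{Case (a).} Here $f_0$ has a single fixed point $x$. There are finitely many disjoint rays from $x$ to distinct points at infinity which the unperturbed map permutes cyclically and nontrivially. They are prongs, geodesic rays inside the periodic piece, or the two halves of the core of the flipped annulus. So the boundary map has no fixed point, and exactly one lift satisfies $1<K<T$. For this lift, each ray turns by an amount strictly between $0$ and $1$ at infinity. The rays are disjoint, so the same holds at $x$. Since $x$ is even, $\deg_K(x)=0$. This proves all three statements in this case.

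\emph{Case (b).} Let $\widetilde S$ be the fixed set of the unperturbed lift. Then $Z_K$ is the stabilizer of $\widetilde S$, so $Y_K$ is homotopy equivalent to $S$. The boundary map fixes the limit points of $\widetilde S$ and the ends of the prongs issuing from it. Normalize $K$ to have fixed points.

Consider a boundary line of $\widetilde S$, with stabilizer $\langle\gamma\rangle$, and the open interval $I$ at infinity behind it. Suppose first that a pseudo-Anosov piece lies directly behind the line. Then the fixed points of $K$ in $I$ are the ends of the prongs issuing from the line, and they are alternately attracting and repelling \cite{n,ht}. The same description holds on the whole circle when $S$ is a point.

Suppose instead that a maximal region of parallel twists lies behind the line. Its far side is displaced by a nonzero rational number $a/b$ of periods. For suitable such $a$ and $b$, the map $\gamma^{-a}f_0^b$ is the identity on the piece beyond, or fixes the prongs of that piece issuing from the far side. In either case it has a fixed point in $I$. Since $K$ commutes with $\gamma$, it has translation number $a/b\neq0$ on $I$. So $K$ moves every point of $I$ in the direction of the twist.

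It follows that $A_K$ consists of $q$ arcs and some circles. If $q>0$, then $\dim O_K=q-\chi(S)$, and $K(t)-t$ takes both signs, so no lift lies in $\PP$. If $q=0$, then $A_K$ corresponds to $\del_-S$ or to its complement in $\del S$. By duality, $\dim O_K=\dim H_1(S,\del_-S)$ either way. Comparing with Theorem \ref{ccthm} proves (1).

The same theorem shows that there are even classes only when $q=0$ and all the twists have one direction, that is, when $K\ge1$ or $K\le1$. In that case choose the Morse function to have exactly one extremum, or one of each kind if $S=\Sigma$. The number of even generators then equals the dimension of the even part of the homology, so each represents a nonzero class.

For the unperturbed map, $\rho_K$ is an integer on pairs of points in the closure of $\widetilde S$. It is zero on pairs of limit points, and hence zero throughout. The perturbing isotopy fixes the critical points, so $\rho_K$ still vanishes on pairs of them. An extremum has $\deg_K=0$ if the flow circles it counterclockwise, and $\deg_K=2$ otherwise.

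If $K\ge1$, the flow moves $\del S$ along its boundary orientation, and we have an extremum of the first kind. It has degree zero for $K$, which lies in $\PP$ and satisfies $K<T$. If $K\le1$, we have an extremum of the second kind. It has degree zero for $TK$, which lies in $\PP$ and does not satisfy $TK<T$. These are the only lifts in $\PP$, so (2) and (3) follow.
\end{proof}

For $K\in\PP$ occupied, we define $e_K$ to be the generator of $HF^0(K)$. We will see in \S\ref{additive} that every element of $\PP$ is occupied.

\section{Lines and the odd classes}\label{lines}

\subsection{The class of a line}

We use two elementary facts about curves in a surface whose ends have infinite area.
\begin{itemize}
\item Take two lines in $\HH$, or images of lines under lifts of diffeomorphisms, with four distinct ideal endpoints. A compactly supported Hamiltonian isotopy of one of them makes them meet transversally in one point if the endpoints are linked, and makes them disjoint otherwise.
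\item Two essential embedded circles in an annulus $\HH/\langle\gamma\rangle$ which enclose zero signed area are related by a compactly supported Hamiltonian isotopy.
\end{itemize}
For the first, start with a smooth isotopy and cancel the signed area it sweeps by a finger move far along the curve. Both statements then follow from Moser's argument.

Let $(G,\ell)$ be admissible, and let $g$ be the corresponding lift of a monotone map $\phi$. Choose a line at some distance $r$ from $\ell$, and continue to call it $\ell$. Let $x_1<x_2<x_1+1$ be lifts of its ends. Consider the disk with one interior puncture, of monodromy $g^{-1}$, and boundary condition $\ell$. After one circuit of the boundary, $\ell$ has to be joined to $g^{-1}\ell$. There are three cases.

\emph{Case 1: $G$ fixes $x_1$ and $x_2$.} The curves $\ell$ and $g^{-1}\ell$ project to circles in the annulus $\HH/Z_{G,\ell}$. By Lemma \ref{torus} these enclose zero signed area. We join them by a $Z_{G,\ell}$-invariant Hamiltonian isotopy, and use no boundary puncture.

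\emph{Case 2: $x_1<Gx_1<x_2<Gx_2<x_1+1$.} The ends of $\ell$ and $g^{-1}\ell$ are linked. We move one of them so that they cross once, and put a boundary puncture there, asymptotic to the crossing point.

\emph{Case 3: Neither holds.} Then $G$ moves both ends, and one end is carried onto or past the other. So one of the two closed intervals bounded by the ends lies in $\{G>1\}$, and $[G,\ell]=0$. We set $\Phi(G,\ell)=0$.

In Cases 1 and 2, counting $Z_{G,\ell}$-orbits of index zero solutions defines a functional on the complex of $G^{-1}$. It vanishes on boundaries, because there are no disk bubbles and no nonconstant strips at the boundary puncture. By duality we obtain a class $\Phi(G,\ell)$ in the summand of $G$.

\begin{lemma}
$\Phi(G,\ell)\in HF^1(G)$.
\end{lemma}

\begin{proof}
Use the trivialization given by $G^{-1}$. In Case 1 the boundary condition has Maslov index zero, because $G^{-1}$ fixes the ends of $\ell$.

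In Case 2 the ends of $g^{-1}\ell$ are obtained from those of $\ell$ by moving each clockwise, but not as far as the other. So at the crossing point, the tangent to $g^{-1}\ell$ is obtained from the tangent to $\ell$ by a clockwise rotation through less than half a turn. This is the rotation made by the most slowly decaying model solution, $z^a$ on the upper half plane with $0<a<1$, as one passes the boundary puncture. So the Maslov index, measured as in Lemma \ref{unique}, is again zero.

In both cases a section with interior limit $x$ has index $1-\deg_{G^{-1}}(x)$. This is zero exactly when $\deg_G(x)=1$.
\end{proof}

\subsection{Counting annuli}

\begin{lemma}\label{ineq}
Let $(G,\ell)$ and $(H,m)$ be admissible.
\begin{enumerate}
\item If the axes cross, then $GH>T^{-1}$.
\item If $GH\le1$ and either pair falls under Case 3, then the axes do not cross.
\end{enumerate}
\end{lemma}

\begin{proof}
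(1) List the lifts of the ends as $\dots<x_k<y_k<x_{k+1}<\dots$, with the $x_k$ belonging to $\ell$ and the $y_k$ to $m$. Then $x_{k+2}=x_k+1$. For $y_k\le t<y_{k+1}$ we have
$$GHt\ge Gy_k>x_k=x_{k+2}-1>t-1.$$

(2) At an end $y$ of $m$ we have $Gy\le GHy\le y$. So $y$ cannot lie in an interval on which $G>1$. Likewise $Hx\le G^{-1}x\le x$ at an end $x$ of $\ell$.
\end{proof}

Now let $\ell$ and $m$ be lines at different distances from their axes. By \S\ref{compact}, the pairing $\langle\Phi(G,\ell),\Phi(H,m)\rangle$ is a sum of contributions. They are indexed by the $\Gamma$-orbits of configurations consisting of a translate of $(G,\ell)$ and a translate of $(H,m)$ whose monodromies are inverse to each other. Each contribution is a count of solutions on the annulus obtained by gluing the two disks.

In the same way, $\langle e_F,\Phi(G,\ell),\Phi(H,m)\rangle$ is a sum of counts on an annulus with one interior puncture. By \eqref{index}, only configurations whose three lifts have product $1$ contribute. In each case only finitely many contributions are nonzero.

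\begin{prop}\label{annulus}
Consider a configuration $(G,\ell;H,m)$ with $GH=1$, or a configuration $(F;G,\ell;H,m)$ with $F\in\PP$ occupied and $FGH=1$. Its contribution is $1$ if the axes of $\ell$ and $m$ cross, and is $0$ otherwise.
\end{prop}

\begin{proof}
In both cases $GH\le1$, so by Lemma \ref{ineq}(2) we may assume that neither pair falls under Case 3. Choose an arc in the annulus which joins the two boundary circles and passes through the base point, and along which the two boundary conditions are $\ell$ and $m$. Stretch a neighborhood of this arc into a long strip. This deformation does not change the contribution.

Suppose that the axes coincide. Then $\ell$ and $m$ are a positive distance apart, so the energy of a solution grows at least linearly with the length of the strip. By Lemma \ref{confine}, there are no solutions once the strip is long. If the axes are distinct and do not cross, then the stabilizer of the configuration is trivial. We make the boundary curves disjoint along the strip by a compactly supported Hamiltonian isotopy, and the same argument applies.

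Suppose that the axes cross. Again the stabilizer is trivial. We arrange that the boundary curves along the strip meet transversally in a single point. By gluing, the contribution equals the count of index zero solutions on the disk obtained by cutting the annulus along the arc. This disk has two new boundary punctures, both asymptotic to that point.

If there is an interior puncture, then $F=(GH)^{-1}<T$ by Lemma \ref{ineq}(1). By Proposition \ref{even}(3), we may represent $e_F$ by the sum of a set of degree zero points on which $\rho_F$ vanishes. With or without the interior puncture, Lemma \ref{unique} applies to the cut disk and shows that the count is $1$.
\end{proof}

\subsection{Proof of Theorem \ref{groups}}\label{additive}

Suppose that $G$ has a fixed point. Summing Proposition \ref{annulus} over configurations gives
\begin{equation}\label{pairing}
\langle\Phi(G,\ell),\Phi(G^{-1},m)\rangle=\text{the intersection number of $[G,\ell]$ and $[G^{-1},m]$}
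\end{equation}
whenever the two lines are at different distances from their axes.

Fix distances $r\ne r'$. The intersection pairing is perfect, so the classes $\Phi(G,\ell)$ at distance $r$ span a space of dimension at least $\dim O_G$. By Proposition \ref{even}(1), they span the whole odd part of the summand, which has dimension exactly $\dim O_G$. The same holds for $G^{-1}$ at distance $r'$.

By \eqref{pairing}, the class $\Phi(G,\ell)$ therefore depends only on $[G,\ell]$, and depends on it linearly. It is independent of $r$, since $r'$ can be chosen to differ from any two given distances. So $\Phi$ identifies $O_G$ with the odd part of the summand. With Proposition \ref{even}(1), this proves (2) and the odd half of (3). From now on we omit $\Phi$.

Next we show that every $K\in\PP$ is occupied. If $1<K<T$, the boundary map has no fixed point, and Brouwer's theorem gives one in $\HH$. Otherwise let $K'$ be whichever of $K$ and $T^{-1}K$ has a fixed point. Since $K'(t)-t$ does not change sign, $K'$ has no attracting or repelling fixed point. By Theorem \ref{nthm}, $Z_{K'}$ is nontrivial, and $A_{K'}$ is either empty or all of $\del Y_{K'}$. So $O_{K'}\ne0$. By what we have just proved the summand is nonzero, and $K$ is occupied.

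Every even degree in a Nielsen summand is degree zero for exactly one lift. So (1) follows from Proposition \ref{even}. Finally, $HF^0(K)$ is dual to $HF^2(K^{-1})=HF^0(TK^{-1})$, which completes (3). \qed

\section{Computation of the product}\label{products}

By parity, the trilinear form vanishes unless all three inputs are even or exactly one is. Proposition \ref{annulus} covers the second case, up to cyclic symmetry. We now treat the first.

\begin{prop}\label{three}
For $F,G,H\in\PP$, the number $\langle e_F,e_G,e_H\rangle$ counts the $\Gamma$-orbits of triples $(K_1,K_2,K_3)$ of $\Gamma$-conjugates of $F,G,H$ with $K_1K_2K_3=T$. There are finitely many such orbits.
\end{prop}

\begin{proof}
By \eqref{index}, these are the only triples that can contribute. We show that each contributes $1$, which also gives finiteness. On the ends we use the data of Proposition \ref{even}(3).

Suppose that $K_i<T$ for all $i$. Then Lemma \ref{unique} applies to the three sets of degree zero points, and gives exactly one solution.

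Otherwise, by cyclic symmetry, we may assume that $T^{-1}K_3$ has a fixed point. Then so does $K_1K_2=TK_3^{-1}$. Since $K_1\ge1$ and $K_2\ge1$, every fixed point of $K_1K_2$ is fixed by both $K_1$ and $K_2$. This has two consequences. First, $K_1<T$ and $K_2<T$. Second, $K_1$ and $K_2$ fix the ends of the axis of every nontrivial element of $Z_{K_3}$. So the stabilizer of the triple is $Z=Z_{K_3}$.

The degree zero points at the third end thus form a single free $Z$-orbit. Fix one of them, say $x$. The $Z$-orbits of solutions correspond to the solutions with third limit $x$. Apply Lemma \ref{unique} with the full sets of degree zero points at the first two ends and with $\{x\}$ at the third. Again there is exactly one solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{groups}(3), it suffices to pair each formula with the classes $e_K$ or $[K,m]$.

(1) The $\Gamma$-orbits of pairs of conjugates of $F$ and $G$ are represented by the pairs $(F,G^\gamma)$, with $\gamma\in Z_F\backslash\Gamma/Z_G$. By Proposition \ref{three}, $\langle e_F\cdot e_G,e_H\rangle$ counts those for which $T(FG^\gamma)^{-1}$ is conjugate to $H$. These are exactly the terms with $\langle e_{FG^\gamma},e_H\rangle=1$.

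(3) By Proposition \ref{annulus} and cyclic symmetry, $\langle[G,\ell]\cdot[H,m],e_F\rangle$ counts the double cosets for which $\gamma m$ crosses $\ell$ and $(GH^\gamma)^{-1}$ is conjugate to $F$. The last condition says that $\langle e_{TGH^\gamma},e_F\rangle=1$.

(2) By Proposition \ref{annulus}, $\langle e_F\cdot[G,\ell],[H,m]\rangle$ is a sum over $\gamma\in Z_{G,\ell}\backslash\Gamma/Z_F$. The term for $\gamma$ counts the translates $(H',m')$ of $(H,m)$ such that $H'=(F^\gamma G)^{-1}$ and $m'$ crosses $\ell$, modulo $Z_{F^\gamma}\cap Z_{G,\ell}$.

There are no such translates if $F^\gamma G$ has no fixed point. Otherwise $(F^\gamma G,\ell)$ is admissible, because $F^\gamma\ge1$. Moreover
$$Z_{F^\gamma}\cap Z_{G,\ell}=Z_{F^\gamma G,\ell}.$$
Indeed, both sides are the stabilizer of $\ell$ if $F^\gamma$ and $G$ both fix the ends of $\ell$, and both are trivial otherwise. So the term for $\gamma$ is $\langle[F^\gamma G,\ell],[H,m]\rangle$, as required. The formula for $[G,\ell]\cdot e_F$ follows in the same way from cyclic symmetry.

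In each formula, a nonzero term pairs nontrivially with a member of a fixed finite spanning set of the dual group. It then gives a configuration with nonzero contribution, and there are only finitely many of these.
\end{proof}

\section{Computation of examples}\label{examples}

\subsection{Powers of a pseudo-Anosov map}

\begin{proof}[Proof of Corollary \ref{pa}]
A nonzero power of $h$ preserves no essential curve, so its lifts have trivial stabilizers. Let $F\in\PP$ lie over $h^i$. The corresponding lift of $\phi^i$ fixes a point $\tilde x$ and rotates its prongs. Let $G$ lie over $h^j$, and suppose that the corresponding lift of $\phi^j$ fixes a point $\tilde y$.

Suppose first that $\tilde y\neq\tilde x$. Both points project to periodic points, and stable leaves are contracted, so they do not lie on a common stable leaf. Hence all the stable prongs at $\tilde y$ lie in one sector between consecutive stable prongs at $\tilde x$. We can therefore lift the ends of the sector to $\alpha,\alpha'$, and the ends of the prongs at $\tilde y$ to $\beta_1,\dots,\beta_p$, so that
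$$\alpha\le\beta_1<\dots<\beta_p\le\alpha',\qquad F\alpha\ge\alpha'.$$

\emph{Two even classes.} Let $G\in\PP$ and $\tilde y\ne\tilde x$. Then $G\beta_p\ge\beta_1+1$, so
$$FG\beta_p\ge\alpha'+1\ge\beta_p+1.$$
Suppose that $FG\le T$. Then $T^{-1}FG$ has a fixed point, and none which is attracting or repelling. Over a power of $h$, this forces $T^{-1}FG=1$. That gives $\tilde y=\tilde x$, a contradiction.

So only the term with $\tilde y=\tilde x$ can survive in Theorem \ref{main}(1). There $FG$ has rotation number $\theta_i(x)+\theta_j(x)$. It lies in $\PP$ exactly when this number is less than $1$ or $FG=T$. The latter happens exactly when $i+j=0$. This gives the stated products of even classes.

\emph{One even and two odd classes.} We claim that $e_F\cdot b=0$ for every odd class $b=[G,\ell]$ over a power of $h$. Over the identity we have $G=1$, and the claim holds because $F$ has no fixed point. Over $h^j$ with $j\neq0$, we may assume that $G$ fixes a point $\tilde y$ and its prongs. We show that $[FG,\ell]=0$; the same argument applies to every conjugate of $F$.

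If $\tilde y=\tilde x$, then $FG$ has no fixed point. Otherwise, for $\beta_1\le t\le\beta_p$ we have
$$FGt\ge F\beta_1\ge\alpha'\ge t.$$
So on the circle, the set $\{FG<1\}$ is contained in $\{G<1\}\cap(\beta_p,\beta_1+1)$. This is a single interval, because $G$ has just one fixed point between $\beta_p$ and $\beta_1+1$.

If $O_{FG}\neq0$, then $FG$ lies over a nonzero power of $h$. So $O_{(FG)^{-1}}$ is spanned by axes with both ends in $\{FG<1\}$. The ends of $\ell$ lie in $\{G>1\}$, so none of these axes crosses $\ell$. Hence $[FG,\ell]=0$, which proves the claim.

By cyclic symmetry, the claim shows that all mixed products in the statement vanish, and that products of two odd classes vanish when $i+j\ne0$. Finally let $a$ and $b$ be odd, with $i+j=0$. Theorem \ref{main}(2) gives $e_1\cdot a=a$ and $e_T\cdot a=0$. So $a\cdot b$ pairs with $e_1$ to give $\langle a,b\rangle$, and with $e_T$ to give zero. That is, $a\cdot b=\langle a,b\rangle e_T$.
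\end{proof}

\subsection{Isometries}

Products need not be supported at a single point. Let $h_1$ and $h_2$ be nontrivial classes represented by isometries of one hyperbolic metric. Let $x$ and $y$ be fixed points of the two isometries, with counterclockwise rotations through $\theta_1,\theta_2\in(0,1)$ turns, and assume that $\theta_1+\theta_2<1$. The double cosets in Theorem \ref{main}(1) correspond to the geodesic segments from $x$ to $y$.

Write each of the two lifted rotations as a product of two reflections, one of which is the reflection in the segment. If the segment is the base of a triangle with base angles $\pi\theta_1$ and $\pi\theta_2$, then $FG^\gamma$ is a rotation about the apex and lies in $\PP$. We count a segment of length zero as a degenerate triangle. If there is no such triangle, then $FG^\gamma$ is hyperbolic with rotation number $1$, and it is not in $\PP$. Parabolic elements do not occur, since the lifts lie in a cocompact Fuchsian group.

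So $e_x\cdot e_y$ is the sum of the generators at the apices of these triangles. By the law of cosines, there is one term for each segment whose length $d$ satisfies
$$\sin(\pi\theta_1)\sin(\pi\theta_2)\cosh d<1+\cos(\pi\theta_1)\cos(\pi\theta_2).$$

\end{document}
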